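# A short proof of the Buoso–Lamberti theorem on the shape sensitivity of Reissner–Mindlin eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buoso and Lamberti proved that the elementary symmetric functions of the eigenvalues of a clamped Reissner–Mindlin plate depend analytically on bi-Lipschitz deformations, satisfy a Hadamard formula, and are critical at balls under a volume constraint. We give a short proof under the same hypotheses. It consists of one application of the implicit function theorem, one application of the divergence theorem, and one average over the orthogonal group. We also include brief proofs of their thickness-independent stability estimates.

## 1. The theorem and its background

Fix $N\ge2$ and $t,\lambda,\mu,k>0$. For $u=(\beta,w)$ with values in $\mathbb R^N\times\mathbb R$, let $Du$ be the Jacobian matrix and let $Ju=(u,Du)$. Set
$$
q(Ju)=\frac{\mu}{12}|D\beta|^2+\frac{\mu+\lambda}{12}(\operatorname{div}\beta)^2+\frac{\mu k}{t^2}|\nabla w-\beta|^2,
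\qquad p(u)=w^2+\frac{t^2}{12}|\beta|^2 .
$$
Both are quadratic forms in $Ju$ with constant coefficients.

For an open set $U\subset\mathbb R^N$ of finite measure, put
$$
V(U)=H^1_0(U;\mathbb R^{N+1}),\qquad Q(u)=\int_Uq(Ju),\qquad M(u)=\int_Up(u).
$$
We use the same letter for a quadratic form and its symmetric bilinear form. The Reissner–Mindlin eigenvalue problem is
$$
Q(u,v)=\gamma M(u,v)\qquad\text{for all }v\in V(U).
$$
By Poincaré's inequality $Q$ is coercive, and $V(U)$ embeds compactly in $L^2$. So there is an $M$-orthonormal basis of eigenfunctions. The eigenvalues $0<\gamma_1[U]\le\gamma_2[U]\le\cdots\to\infty$ are given by the min–max principle for $Q/M$.

Let $\Omega$ be a bounded open set, let $F\subset\mathbb N$ have $m$ elements, and let $1\le s\le m$. Let $\mathcal A_F\subset C^{0,1}(\Omega;\mathbb R^N)$ be the set of bi-Lipschitz maps $\phi$ such that
$$
\gamma_j[\phi(\Omega)]\ne\gamma_l[\phi(\Omega)]\qquad\text{for all }j\in F,\ l\notin F .
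$$
With $\sigma_s$ the $s$-th elementary symmetric polynomial, define
$$
\Gamma_s(\phi)=\sigma_s\big((\gamma_j[\phi(\Omega)])_{j\in F}\big),\qquad \operatorname{Vol}(\phi)=|\phi(\Omega)|.
$$

**Theorem 1.**

**(a)** *The set $\mathcal A_F$ is open in $C^{0,1}(\Omega;\mathbb R^N)$, and $\Gamma_s$ is real analytic on it.*

**(b)** *Let $\phi\in\mathcal A_F$ and suppose that $U=\phi(\Omega)$ is of class $C^{1,1}$, with outer normal $n$. Let $u_j$, $j\in F$, be $M$-orthonormal eigenfunctions with eigenvalues $\gamma_j=\gamma_j[U]$. For $\psi\in C^{0,1}(\Omega;\mathbb R^N)$ and $\zeta=\psi\circ\phi^{-1}$,*
$$
d\Gamma_s(\phi)[\psi]=-\sum_{j\in F}c_j\int_{\partial U}h(u_j)\,\zeta\cdot n ,
$$
*where $c_j=(\partial_j\sigma_s)\big((\gamma_i)_{i\in F}\big)$ and*
$$
h(\beta,w)=\frac{\mu}{12}|\partial_n\beta|^2+\frac{\mu+\lambda}{12}(\partial_n\beta\cdot n)^2+\frac{\mu k}{t^2}(\partial_nw)^2 .
$$
*If all $\gamma_j$, $j\in F$, equal $\gamma$, then $c_j=\binom{m-1}{s-1}\gamma^{s-1}$.*

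**(c)** *If $\phi\in\mathcal A_F$ and $\phi(\Omega)$ is a ball, then $\ker d\operatorname{Vol}(\phi)\subset\ker d\Gamma_s(\phi)$.*

### Previous results

Theorem 1 is due to Buoso and Lamberti [1, Theorems 4.1 and 5.5]. They state (b) and (c) when the $\gamma_j$, $j\in F$, coincide. Their proof has three stages.

1. Analyticity and an abstract derivative formula are imported from Lamberti and Lanza de Cristoforis [2].
2. The derivative of the energy is expanded into seven integrals, which are integrated by parts in three groups [1, Lemma 4.2].
3. Criticality of balls is deduced from the Hadamard formula, by showing that several sums over an eigenbasis are radial. This follows the treatment of the Laplacian in [3].

The accounts [4, 5] follow the same route. A recent version of the abstract theory is given by Lamberti, Pauly and Zaccaron [6, §2]. It uses Riesz projectors, Gram–Schmidt orthonormalization in a varying scalar product, conversion from the eigenvalues of the resolvent, and Rellich's theorem on eigenvalue branches. For Hadamard formulas for systems on nonsmooth domains, see Kozlov and Nazarov [7].

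### What is new

The contribution of this paper is the proof.

- For (a), we treat a group of eigenvalues as a single eigenvalue that is a matrix. We do not require the matrix to be symmetric or the basis to be orthonormal. The linearized equation is then diagonal, and none of the tools of the abstract theory just listed is needed.
- For (b), we never expand $q$. The integrand in the derivative is a single divergence.
- For (c), we average the deformation field. This makes (c) independent of (b), of elliptic regularity, and of any symmetry analysis of eigenfunctions.

As a minor by-product, (b) and (c) hold without assuming that the eigenvalues coincide.

Each device has a history. The unknowns in §3 form an *invariant pair* in the sense of numerical linear algebra [8], and the implicit function theorem is applied to multiple eigenvalues in [9, 10]. The identity in §4 is a Rellich identity [11], that is, the conservation law for the energy–momentum tensor; compare [12] for the Laplacian. The averaging in §5 is the idea behind Palais' principle of symmetric criticality [13].

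Besides basic Sobolev space and spectral theory, the proof of Theorem 1 uses two textbook results.

- **Analytic implicit function theorem** [14, §15]. Let $f(x,y)$ be a real analytic map between Banach spaces, with $f(x_0,y_0)=0$ and $\partial_yf(x_0,y_0)$ an isomorphism. Then near $x_0$ there is an analytic map $y(x)$ with $y(x_0)=y_0$ and $f(x,y(x))=0$.
- **$H^2$ regularity** [15, Ch. 4]. On a bounded $C^{1,1}$ open set, an $H^1_0$ solution of a strongly elliptic second-order system with constant coefficients and right side in $L^2$ belongs to $H^2$.

The second applies because $q(0,P)\ge c|P|^2$. It is also used in [1], and we need it only for (b).

## 2. Passing to a fixed domain

Fix $\phi\in\mathcal A_F$. Write $U=\phi(\Omega)$, $V=V(U)$ and $\gamma_l=\gamma_l[U]$. The map $\psi\mapsto\zeta=\psi\circ\phi^{-1}$ is an isomorphism onto $C^{0,1}(U;\mathbb R^N)$, and
$$
(\phi+\psi)(\Omega)=(\mathrm{id}+\zeta)(U)=:U_\zeta .
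$$
It therefore suffices to study $\gamma_l(\zeta):=\gamma_l[U_\zeta]$ for small $\zeta$.

If $\operatorname{Lip}\zeta<1$, then $\mathrm{id}+\zeta$ is bi-Lipschitz, and composition with it is an isomorphism from $V(U_\zeta)$ onto $V$. By a change of variables, the $\gamma_l(\zeta)$ are the eigenvalues of the following pair of forms on $V$:
$$
Q_\zeta(u)=\int_Uq\big(u,Du\,(I+D\zeta)^{-1}\big)\det(I+D\zeta),\qquad
M_\zeta(u)=\int_Up(u)\det(I+D\zeta).
\tag{1}
$$

Give $V$ the scalar product $Q_0$, and let $A_\zeta,B_\zeta$ be the bounded operators representing $Q_\zeta,M_\zeta$. The coefficients in (1) are polynomials in the entries of $D\zeta$ and of $(I+D\zeta)^{-1}=\sum_{r\ge0}(-D\zeta)^r$. This series converges in $L^\infty$. Hence $A_\zeta$ and $B_\zeta$ are analytic in $\zeta$ in the operator norm, with $A_0=I$.

Since $A_\zeta=I+O(\|\zeta\|)$ and $\det(I+D\zeta)=1+O(\|\zeta\|)$, the min–max principle gives
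$$
\gamma_l(\zeta)=(1+O(\|\zeta\|))\,\gamma_l\qquad\text{uniformly in }l .
$$
As $\phi\in\mathcal A_F$ and $\gamma_l\to\infty$, there is $\eta>0$ such that, for all small $\zeta$,
$$
\operatorname{dist}\big(\gamma_l(\zeta),\{\gamma_j:j\in F\}\big)<\eta\iff l\in F .
\tag{2}
$$
In particular, $\mathcal A_F$ is open.

A dot will denote the derivative at $\varepsilon=0$ along $\varepsilon\zeta$. For $\gamma\in\mathbb R$, let $e=q-\gamma p$, and write $e(\cdot\,;\cdot)$ for its bilinear form. Differentiating (1) gives
$$
(\dot Q-\gamma\dot M)(u)=\int_U\Big[e(Ju)\operatorname{div}\zeta-2e\big(Ju;(0,Du\,D\zeta)\big)\Big].
\tag{3}
$$

## 3. Analyticity: proof of (a)

Choose any $M_0$-orthonormal eigenfunctions $u_j$ for $\gamma_j$, $j\in F$, and complete them to an $M_0$-orthonormal eigenbasis $(u_l)_{l\ge1}$. This is an orthogonal basis of $V$, with $Q_0(u_l)=\gamma_l$ and $B_0u_l=u_l/\gamma_l$.

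**Lemma 2.** *For small $\zeta$ there is a matrix $K(\zeta)\in\mathbb R^{F\times F}$, analytic in $\zeta$, whose eigenvalues with multiplicity are $\gamma_j(\zeta)$, $j\in F$. It satisfies*
$$
K(0)=\operatorname{diag}(\gamma_j),\qquad \dot K_{ij}=(\dot Q-\gamma_j\dot M)(u_j,u_i).
$$

*Proof.* Let $W\subset V$ be the closed span of the $u_l$ with $l\notin F$. We seek a matrix $K$ and vectors $v_j=u_j+z_j$, with $z_j\in W$, such that
$$
A_\zeta v_j-\sum_{i\in F}K_{ij}B_\zeta v_i=0\qquad(j\in F).
\tag{4}
$$
At $\zeta=0$, a solution is $z=0$, $K=\operatorname{diag}(\gamma_j)$. At this solution, the linearization of the $j$-th equation in $(z,K)$ is
$$
(I-\gamma_jB_0)\dot z_j-\sum_{i\in F}\dot K_{ij}\,u_i/\gamma_i .
\tag{5}
$$
It involves only $\dot z_j$ and the $j$-th column of $\dot K$.

The operator $I-\gamma_jB_0$ multiplies $u_l$ by $1-\gamma_j/\gamma_l$. For $l\notin F$ these numbers are nonzero and tend to $1$, so this operator is an isomorphism of $W$. The second term in (5) is an isomorphism from $\mathbb R^F$ onto $W^\perp$. Thus the linearization is an isomorphism from $W^F\times\mathbb R^{F\times F}$ onto $V^F$. The implicit function theorem gives an analytic solution $z(\zeta),K(\zeta)$ of (4).

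The $v_j$ are linearly independent, since their projections on $W^\perp$ are the $u_j$. Define $\Lambda$ on their span $Y$ by $\Lambda v_j=\sum_iK_{ij}v_i$. Then (4) says
$$
Q_\zeta(y,v)=M_\zeta(\Lambda y,v)\qquad(y\in Y,\ v\in V).
$$
So $\Lambda$ is $M_\zeta$-symmetric and has a basis of eigenvectors. Each of these is an eigenfunction of $(Q_\zeta,M_\zeta)$ with the same eigenvalue. The eigenvalues of $K(\zeta)$ are therefore $\gamma_l(\zeta)$ for $m$ distinct indices $l$. For small $\zeta$ they lie within $\eta$ of the eigenvalues of $K(0)$. By (2), the indices are exactly those in $F$.

Finally, differentiating (4) shows that the sum of (5) and $(\dot A-\gamma_j\dot B)u_j$ is zero. Taking the scalar product with $u_i$, which is orthogonal to $W$, gives the formula for $\dot K_{ij}$. ∎

Now $\Gamma_s(\phi+\psi)$ is the sum of the principal $s\times s$ minors of $K(\zeta)$, so it is analytic. This proves (a).

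At a diagonal matrix, only the diagonal entries contribute to the first derivative of a principal minor. Hence, with no assumption on $\partial U$,
$$
d\Gamma_s(\phi)[\psi]=\sum_{j\in F}c_j\dot K_{jj}=\sum_{j\in F}c_j\,(\dot Q-\gamma_j\dot M)(u_j).
\tag{6}
$$

## 4. The Hadamard formula: proof of (b)

By (6), it suffices to prove the following.

**Lemma 3.** *If $U$ is of class $C^{1,1}$ and $u$ is an eigenfunction with eigenvalue $\gamma$, then*
$$
(\dot Q-\gamma\dot M)(u)=-\int_{\partial U}h(u)\,\zeta\cdot n .
$$

*Proof.* We have $u\in H^2(U)$, and $\zeta$ extends to a Lipschitz map on $\overline U$. Define a vector field $f$ and a matrix field $S$, both in $H^1(U)$, by
$$
e\big(Ju;(a,P)\big)=f\cdot a+S:P\qquad\text{for all }(a,P).
$$
The eigenvalue equation says that $f=\operatorname{div}S$, row by row. Hence
$$
e(Ju;Jv)=\operatorname{div}(S^Tv)\qquad\text{for every }v\in H^1(U;\mathbb R^{N+1}).
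$$

Take $v=Du\,\zeta\in H^1$. The product rule gives $Jv=(\zeta\cdot\nabla)Ju+(0,Du\,D\zeta)$. So the integrand in (3) equals
$$
e(Ju)\operatorname{div}\zeta+2e\big(Ju;(\zeta\cdot\nabla)Ju\big)-2e(Ju;Jv)
=\operatorname{div}\big(e(Ju)\,\zeta-2S^Tv\big).
$$
The field on the right is in $W^{1,1}(U)$, so the divergence theorem applies to it.

On $\partial U$ we have $u=0$ and $Du=\partial_nu\otimes n$ in the sense of traces. Thus $v\otimes n=(\zeta\cdot n)Du$, and
$$
S^Tv\cdot n=S:(v\otimes n)=(\zeta\cdot n)\,S:Du=(\zeta\cdot n)\,e(Ju).
$$
The normal component of the field is therefore $-e(Ju)\,\zeta\cdot n$. Finally, on $\partial U$ we have $e(Ju)=q(0,\partial_nu\otimes n)=h(u)$. ∎

## 5. Balls: proof of (c)

After a translation, $U$ is a ball centred at $0$. Put $L(\zeta)=d\Gamma_s(\phi)[\psi]$. By (3) and (6),
$$
L(\zeta)=\int_UT:D\zeta
$$
for a fixed matrix field $T\in L^1(U)$. Since $|U_\zeta|=\int_U\det(I+D\zeta)$, we have $d\operatorname{Vol}(\phi)[\psi]=\int_{\partial U}\zeta\cdot n$. Assume that this integral vanishes. We must show that $L(\zeta)=0$.

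For $R\in O(N)$, put $\zeta_R(x)=R^T\zeta(Rx)$. Then $U_{\varepsilon\zeta_R}=R^TU_{\varepsilon\zeta}$. This set has the same eigenvalues as $U_{\varepsilon\zeta}$, because the substitution $(\beta,w)\mapsto(R^T\beta\circ R,\,w\circ R)$ preserves $Q$ and $M$. Hence $L(\zeta_R)=L(\zeta)$.

Let $dR$ be the Haar probability measure on $O(N)$. By Fubini's theorem, the Lipschitz field
$$
\bar\zeta(x)=\int_{O(N)}\zeta_R(x)\,dR
$$
satisfies $L(\bar\zeta)=L(\zeta)$.

By construction, $\bar\zeta(Rx)=R\bar\zeta(x)$ for all $R\in O(N)$. Let $x\in\partial U$. Choosing the $R$ that fixes $x$ and equals $-I$ on $x^\perp$, we see that $\bar\zeta(x)$ is normal to $\partial U$. Its normal component is the mean of $\zeta\cdot n$ over $\partial U$, which is zero. Thus $\bar\zeta=0$ on $\partial U$.

Extend $\bar\zeta$ by zero to a Lipschitz field on $\mathbb R^N$. For small $\varepsilon$, the map $\mathrm{id}+\varepsilon\bar\zeta$ is a bijection of $\mathbb R^N$, by the contraction principle. It fixes every point outside $U$, so it maps $U$ onto $U$. The eigenvalues therefore do not change, and $L(\zeta)=L(\bar\zeta)=0$. ∎

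This completes the proof of Theorem 1.

## 6. Two consequences

Suppose that all $\gamma_j$, $j\in F$, equal $\gamma$.

**Critical domains** ([1, Theorem 5.2]). Let $U$ be of class $C^{1,1}$. The inclusion $\ker d\operatorname{Vol}(\phi)\subset\ker d\Gamma_s(\phi)$ means that $d\Gamma_s(\phi)$ is a multiple of $d\operatorname{Vol}(\phi)$. By (b), this holds exactly when $\sum_{j\in F}h(u_j)$ is almost everywhere constant on $\partial U$. By (c), balls satisfy this overdetermined condition.

**Analytic branches** ([1, Theorem 4.3]). Let $\phi_\varepsilon$ be an analytic curve with $\phi_0=\phi$ and initial velocity $\psi$. Evaluate $K$ and the Gram matrix $G=(M_\zeta(v_i,v_j))$ along this curve. By (4), $GK$ is symmetric. So $G^{1/2}KG^{-1/2}$ is symmetric and analytic in $\varepsilon$.

Rellich's theorem [16, Ch. II, §6] states that the eigenvalues of such a matrix can be labelled as analytic functions $g_1,\dots,g_m$ near $0$. Since $(K-\gamma I)/\varepsilon\to\dot K$, the numbers $g_i'(0)$ are the eigenvalues of $\dot K$. If $U$ is of class $C^{1,1}$, polarizing Lemma 3 on the eigenspace gives
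$$
\dot K_{ij}=-\int_{\partial U}h(u_i,u_j)\,(\psi\circ\phi^{-1})\cdot n .
$$

## 7. The stability estimates

For completeness we also prove [1, Theorems 3.3 and 3.6], which are independent of Theorem 1. Here the constructions are the known ones and only the verification is shorter. The transformation of $\beta$ comes from [1], and the inward deformation comes from [17, 18].

An *atlas* consists of $\rho>0$ and bounded open cuboids $C_1,\dots,C_r$, each with orthonormal coordinates $(\bar x,x_N)$ parallel to its edges. Write $(C_j)_\rho=\{x\in C_j:\operatorname{dist}(x,\partial C_j)>\rho\}$. Every open set $\Omega$ in the class of this atlas [1, Definition 2.2] satisfies
$$
\Omega\subset\bigcup_j(C_j)_\rho,\qquad \Omega\cap C_j=\{x\in C_j:x_N<g_j(\bar x)\}
$$
for certain functions $g_j$. We use only these two properties. The *atlas distance* of two such sets $\Omega_1,\Omega_2$ is $d=\max_j\sup|g_{1j}-g_{2j}|$.

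**Theorem 4.** *The following estimates hold for all $l\in\mathbb N$ and all $t,k>0$.*

**(a)** *Let $\Omega$ be open with finite measure. There is $c$, depending only on $N,\lambda,\mu$ and an upper bound for $|\Omega|$, with the following property. If $\phi:\Omega\to\phi(\Omega)$ is a $C^{1,1}$ diffeomorphism and $\delta:=\max_{1\le|\alpha|\le2}\|D^\alpha(\phi-\mathrm{id})\|_\infty<1/c$, then*
$$
|\gamma_l[\phi(\Omega)]-\gamma_l[\Omega]|\le c\,\delta\,\gamma_l[\Omega].
$$

**(b)** *There is $c$, depending only on the atlas, $\lambda$ and $\mu$, such that $d<1/c$ implies*
$$
|\gamma_l[\Omega_1]-\gamma_l[\Omega_2]|\le c\,d\,\max\{\gamma_l[\Omega_1],\gamma_l[\Omega_2]\}.
$$

*Proof.* (a) Put $P=(D\phi)^{-1}$. For small $\delta$ we have $P=I+O(\delta)$, $DP=O(\delta)$ and $\det D\phi=1+O(\delta)$. Given $u=(\beta,w)$, define $\hat u=(\hat\beta,\hat w)$ on $\phi(\Omega)$ by
$$
\hat\beta\circ\phi=P^T\beta,\qquad \hat w\circ\phi=w .
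$$
This map and its inverse are bounded in $H^1$ and preserve compactness of supports. So it is an isomorphism from $V(\Omega)$ onto $V(\phi(\Omega))$. The chain rule gives
$$
(\nabla\hat w-\hat\beta)\circ\phi=P^T(\nabla w-\beta),\qquad
(D\hat\beta)\circ\phi=D\beta+O(\delta)(|D\beta|+|\beta|).
$$
Hence $M$ and the term of $Q$ containing $\nabla w-\beta$ are multiplied by $1+O(\delta)$, uniformly in $t$ and $k$. The other two terms of $Q$ change by $O(\delta)\int_\Omega(|D\beta|^2+|\beta|^2)$, which is $O(\delta)Q(u)$ by Poincaré's inequality. So every Rayleigh quotient is multiplied by $1+O(\delta)$, and the min–max principle gives (a).

(b) Choose nonnegative $\chi_j\in C_c^\infty((C_j)_{\rho/2})$ with $\sum_j\chi_j=1$ on $\bigcup_j(C_j)_\rho$. Let $\xi_j$ be the unit vector in the $x_N$ direction of $C_j$, and put
$$
\phi(x)=x-rd\sum_j\chi_j(x)\,\xi_j .
$$
For small $d$ we have $rd<\rho/2$, and $\phi$ is a diffeomorphism of $\mathbb R^N$ with $\delta=O(d)$.

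Given $x\in\Omega_1$, travel from $x$ to $\phi(x)$ by the steps $-rd\,\chi_j(x)\xi_j$, taking the longest step first. The total length is $rd$, so the path stays in every $C_j$ with $\chi_j(x)>0$. The first step is downward in its cuboid and has length at least $d$, so it ends in $\Omega_2$. Each later step is downward in its own cuboid, so it stays in $\Omega_2$.

Thus $\phi(\Omega_1)\subset\Omega_2$. Domain monotonicity and (a) give
$$
\gamma_l[\Omega_2]\le\gamma_l[\phi(\Omega_1)]\le(1+cd)\,\gamma_l[\Omega_1].
$$
Exchanging $\Omega_1$ and $\Omega_2$ completes the proof. ∎
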